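\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{euscript}
\usepackage{geometry}
\usepackage{enumerate}
\usepackage[colorlinks]{hyperref}

\newcommand{\kk}{\Bbbk}
\newcommand{\scrY}{\mathscr{Y}^{(n)}}
\newcommand{\Yinf}{\mathscr{Y}^{(n)}_\infty}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\Ltens}{\otimes^{\mathbf{L}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\wt}{wt}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\title{Rectification and coformality over the dioperad $\mathscr{Y}^{(n)}$}
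\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Koszul dioperad $\scrY$ was designed to record an orientation of a space $X$ as a homotopy algebra structure on the chains on its based loop space. We determine when this structure can be made strict. For an oriented Poincar\'e complex of dimension $n\ge2$, it is quasi-isomorphic to a dg $\scrY$-algebra if and only if it is formal, if and only if the universal cover of $X$ is a rational homology $n$-sphere. Thus rectification fails for $\scrY$, and we obtain a classification of the coformal pairs of Emprin and Takeda. The obstruction is that nondegenerate strict algebras are at most one-dimensional. We also give a regraded notion of formality that holds whenever the loop algebra is formal. In that case the whole structure is determined by one isomorphism of bimodules over the Pontryagin algebra.

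\medskip
\noindent{\it Mathematics Subject Classification} (2020). 18M85, 55P35; 16E45, 55P62.\\
\emph{Keywords.} Dioperads, rectification, pre-Calabi--Yau algebras, formality.
\end{abstract}

\maketitle

\section{Introduction}
\noindent A homotopy algebra is \emph{rectifiable} when it is quasi-isomorphic to a strict one, whose higher homotopies all vanish. It is \emph{formal} when the strict algebra can be taken to be its homology. Over a Koszul operad in characteristic zero, the bar--cobar construction rectifies every homotopy algebra. That construction uses free algebras, which are not available once operations have several outputs. For a dioperad, therefore, Koszulity leaves the question of rectification open.

We study this question for the dioperad $\scrY$, introduced in \cite{ET} and proved to be Koszul in \cite{Tak}. For an algebra $A$, the space $A\otimes A$ has an outer and an inner bimodule structure,
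\[ a\,(u\otimes v)\,b=au\otimes vb,\qquad a*(u\otimes v)*b=\pm\, ub\otimes av. \]
A dg $\scrY$-algebra is a complex $A$ with three closed operations:
\begin{itemize}
\item an associative product $\mu$ of degree zero,
\item a derivation $\alpha\colon A\to A\otimes A$ of degree $1-n$, for the outer structure,
\item a cyclically symmetric tensor $\beta\in A^{\otimes3}$ of degree $2-2n$.
\end{itemize}
Writing $\sigma$ for the flip of $A\otimes A$, they satisfy the \emph{balanced relation}
\begin{equation}\label{eq:balanced}
[b,\alpha(a)]_{\mathrm{inner}}=\pm\,[a,\sigma\alpha(b)]_{\mathrm{outer}},
\end{equation}
and two relations involving $\beta$ that we will not need. The Koszul resolution $\Yinf$ governs $n$-pre-Calabi--Yau algebras with vanishing copairing.

The motivating example is $A=C_*(\Omega X)$, where $X$ is an oriented Poincar\'e complex of dimension $n$. This dg algebra carries $\Yinf$-structures compatible with the fundamental class \cite{KTV2,ET}, and they are \emph{nondegenerate} in the sense recalled in Section~\ref{sec:nondeg}. Emprin and Takeda call the pair $(X,[X])$ \emph{coformal} when these structures are formal. Their aim is to compute string topology from operations on $H_*(\Omega X)$. They prove that spheres are coformal, and leave open whether a coformal space can give a pair that is not. Our main result decides both formality and rectifiability for every $X$, with any fundamental group.

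\begin{theorem}\label{thm:main}
Let $X$ be an oriented Poincar\'e complex of dimension $n\ge2$, and let $m$ be a nondegenerate $\Yinf$-structure extending the dg algebra structure of $C_*(\Omega X)$. The following are equivalent.
\begin{enumerate}[i.]
\item The structure $m$ is formal.
\item The structure $m$ is quasi-isomorphic to a dg $\scrY$-algebra.
\item The universal cover of $X$ has the rational homology of $S^n$.
\end{enumerate}
\end{theorem}

\noindent In particular $S^3\times S^3$ is a coformal space whose pair is not coformal, and the torus $T^n$ gives a $\Yinf$-algebra that cannot be rectified. In (ii) the strict algebra is arbitrary: it need not be unital, augmented, bounded or of finite type. What excludes such algebras is the following general restriction.

\begin{theorem}\label{thm:rank}
Let $A$ be a nondegenerate dg $\scrY$-algebra, for any $n$. For every homogeneous $y\in H(A)$ of even degree, $H(A)$ has finite rank as a module over the polynomial ring acting by left multiplication by $y$.
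\end{theorem}

\noindent For instance, a volume form on a smooth affine variety of dimension $n\ge2$ gives a nondegenerate $\Yinf$-structure on its coordinate ring \cite{KTV2}, and this structure is never rectifiable.

So formality with respect to $\scrY$ is too strong a condition outside of dimension one. Our last result says what should replace it.

\begin{definition}
A $\Yinf$-structure on a graded algebra is \emph{$r$-homogeneous} if each of its nonzero operations with $l$ outputs has exactly $2+(r-2)(l-1)$ inputs.
\end{definition}

\noindent The $1$-homogeneous structures are exactly the graded $\scrY$-algebras.

\begin{theorem}\label{thm:homog}
Let $X$ and $m$ be as in Theorem~\ref{thm:main}, and put $H=H_*(\Omega X)$.
\begin{enumerate}[i.]
\item The structure $m$ is quasi-isomorphic to an $r$-homogeneous structure on $H$ if and only if $C_*(\Omega X)$ is formal as a dg algebra and $r$ is the projective dimension of the trivial $H$-module.
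\item In that case, the homogeneous structure is determined up to quasi-isomorphism by the isomorphism of bimodules $H\to\Ext^r_{H^e}(H,H\otimes H)$ that it induces.
\end{enumerate}
\end{theorem}

\noindent When $X$ is simply connected, $C_*(\Omega X)$ is formal exactly when $X$ is coformal \cite{Sal}, and the isomorphism in (ii) is unique up to a scalar. So for every coformal $X$, the Pontryagin algebra and one scalar determine the entire $\Yinf$-structure.

The proof of Theorem~\ref{thm:rank} uses the fact that $\alpha(y)$ is a tensor of finite rank. At the generic point of the line with coordinate $y$, the balanced relation makes this tensor invariant, so its factors span a finite-dimensional module. Nondegeneracy then forces that module to carry all of the homology. Together with rational homotopy theory, this leaves only spheres and spaces such as $\mathbb{CP}^h$. We exclude the latter by bounding the self-extensions of a simple module. Theorem~\ref{thm:homog} is proved by a noncommutative version of Moser's argument.

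\subsection{Relation to other results}
The closest earlier result is the main theorem of \cite{ET}.

\begin{theorem*}[\cite{ET}]
For $n\ge1$, the pair $(S^n,[S^n])$ is intrinsically coformal over any commutative $\mathbb{Q}$-algebra.
\end{theorem*}

\noindent For $n\ge2$ and coefficients in a field, this is contained in the case $r=1$ of Theorem~\ref{thm:homog}, whose proof does not use it. We do not treat the circle or more general coefficient rings. Emprin and Takeda also show that the structures compatible with $[X]$ are never formal over the dioperad $\mathscr{V}^{(n)}$ of \cite{PT}, which is what led them to $\scrY$.

Merkulov has studied how far the properads themselves can be simplified.

\begin{theorem*}[\cite{Mer}]
The dg properads of pre-Calabi--Yau algebras, with or without curvature terms, have models generated in valency at most four, and this bound is sharp. The properad of $\mathscr{V}^{(n)}$-algebras is not Koszul.
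\end{theorem*}

\noindent Theorem~\ref{thm:main} is instead about individual algebras, and its obstruction comes from the finite rank of tensors rather than from graphs of higher genus. Since it does not involve $\beta$, it also excludes models that are dg balanced infinitesimal bialgebras in the sense of \cite{Que}.

Several of our tools are borrowed. That an invariant tensor spans a finite-dimensional module is the classical argument for the finiteness of separable algebras. The existence of simple dg modules in Proposition~\ref{prop:simple} is a variant of Orlov's results on finite-dimensional dg algebras \cite{Orl}. In Section~\ref{sec:homog} we use Yeung's small model for noncommutative polyvector fields \cite{Yeu}, the extended de Rham complex of Ginzburg and Schedler \cite{GS}, and Pridham's contraction map from forms to polyvector fields \cite{Pri}. The vanishing proved there is a form of Goodwillie's theorem on graded algebras \cite{Goo}, and Moser's argument appears for cyclic $A_\infty$-algebras in \cite{KS}.

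The following table shows the possible behaviors, for $n\ge2$.
\begin{center}
\begin{tabular}{|c||c|c|c|c|}
\hline
 & $S^n$ & $S^3\times S^3$ & $T^n$ & $\mathbb{CP}^2$\\
\hline
Loop algebra is formal? & Yes & Yes & Yes & No\\
\hline
Homogeneous model? & $r=1$ & $r=2$ & $r=n$ & No\\
\hline
Strict model? & Yes & No & No & No\\
\hline
\end{tabular}
\end{center}

\section*{Notation and conventions}
\noindent The ground field $\kk$ has characteristic zero, and gradings are homological. Algebras need not be unital, and $A_+=A\oplus\kk$ is the unitalization. We follow the Koszul sign rule and write $\pm$ for signs whose values are not used. A \emph{graded field} is a commutative $\kk$-algebra in even degrees whose nonzero homogeneous elements are invertible; all graded modules over it are free. An \emph{oriented Poincar\'e complex} is a connected finite CW complex $X$ with a class $[X]\in H_n(X;\kk)$ whose cap product is an isomorphism for all local systems of $\kk$-vector spaces.

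\section{Nondegenerate structures}\label{sec:nondeg}
\noindent We recall from \cite{KTV1,ET} the description of $\Yinf$-algebras by higher Hochschild cochains. For a complex $A$, let $\g^l(A)$ be the space of families of maps
\[ A^{\otimes i_1}\otimes\dots\otimes A^{\otimes i_l}\to A^{\otimes l} \]
that are invariant, with signs depending on $n$, under rotation of the $l$ blocks of inputs and the $l$ outputs. The necklace bracket makes $\g(A)=\prod_{l\ge1}\g^l(A)$ a graded Lie algebra with $[\g^l,\g^{l'}]\subset\g^{l+l'-1}$. In an element of degree $p$, a map with $i$ inputs and $l$ outputs has degree
\begin{equation}\label{eq:degree}
p+i-1-(n-2)(l-1).
\end{equation}
A $\Yinf$-structure is a Maurer--Cartan element $m=m_{(1)}+m_{(2)}+\cdots$, of degree $-1$, whose components with no inputs and at most two outputs vanish. The term $m_{(1)}$ is an $A_\infty$-structure. The dg $\scrY$-algebras are those with no operations other than the differential, $\mu$, $\alpha$ and $\beta$. If $A$ is a dg algebra, we give $\g(A)$ the differential $[m_{(1)},-]$. The structures extending $m_{(1)}$ are then Maurer--Cartan elements of $\g^{\ge2}(A)$.

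Two $\Yinf$-algebras are \emph{quasi-isomorphic} if a zigzag of quasi-isomorphisms joins them. This is equivalent to the existence of an $\infty$-quasi-isomorphism \cite{HLV2}. Hence each of the following standard operations preserves the quasi-isomorphism type \cite{HLV1,Emp}:
\begin{itemize}
\item homotopy transfer along a contraction, which here is given by sums over trees;
\item transport along an $A_\infty$-isomorphism of the underlying $A_\infty$-algebra;
\item the gauge action of a degree zero element of $\g^{\ge2}(A)$ with no component in $A\otimes A$.
\end{itemize}
If $A$ is non-negatively graded and $n\ge2$, then by \eqref{eq:degree} elements of degree $0$ or $-1$ never have a component in $A\otimes A$.

\subsection{The bivector}
For a bimodule $M$, let $C^*(A,M)=\prod_{p\ge0}\Hom(A^{\otimes p},M)$ be the Hochschild complex. It computes $\RHom_{A_+^e}(A_+,M)$. In the dg case its differential is $d+\partial$, where $\partial$ raises $p$ by one. Put
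\[ A^!=C^*(A,A\otimes A), \]
formed using the outer structure and made into a bimodule by the inner one.

Let $m^{p,q}$ be the component of $m_{(2)}$ whose blocks have $p$ and $q$ inputs. The part of the Maurer--Cartan equation with two outputs says that the $m^{p,q}$ form a bimodule morphism of degree $-n$ from the bar resolution of $A_+$ to $A^!$. In particular $m^{\bullet,0}$ is a cycle of $A^!$, and the morphism induces
\begin{equation}\label{eq:anchor}
H(A)\to H(A^!),\qquad a\mapsto a*[m^{\bullet,0}].
\end{equation}
For a dg $\scrY$-algebra, the only nonzero components are $m^{1,0}=\alpha$ and $m^{0,1}=\pm\sigma\alpha$.

\begin{definition}
An $A_\infty$-algebra is \emph{smooth} if it is quasi-isomorphic to a unital dg algebra that is perfect as a bimodule over itself. A $\Yinf$-algebra is \emph{nondegenerate} if it is smooth and \eqref{eq:anchor} is bijective.
\end{definition}

\noindent A quasi-isomorphism $A\to B$ of $\Yinf$-algebras gives quasi-isomorphisms
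\[ A^!\to C^*(A,B\otimes B)\leftarrow B^!, \]
under which the two cycles $m^{\bullet,0}$ have the same image. So nondegeneracy is invariant under quasi-isomorphism.

Let $A$ be a smooth dg algebra with unital model $A'$. Then $A_+\simeq A'\times\kk$ is smooth as well. In the derived category, every right dg $A$-module splits as $N'\oplus N''$. Here $N'$ lies in the localizing subcategory generated by $A$, and $A$ acts by zero on $N''$. We call $N'$ the \emph{unital part} of the module $N$. Its homology is $H(N)\cdot1$, where $1\in H(A)$ is the unit.

\begin{lemma}\label{lem:detect}
Let $A$ be a nondegenerate dg $\scrY$-algebra and $f\colon A\to N$ a morphism of right dg modules. If $(\mathrm{id}\otimes f)\circ\alpha$ is a boundary in $C^*(A,A\otimes N)$, then $H(f)=0$.
\end{lemma}
\begin{proof}
Write $\alpha(a)=\alpha'(a)\otimes\alpha''(a)$, and consider the chain map
\[ \Psi_N\colon N\to C^*(A,A\otimes N),\qquad \Psi_N(\nu)(a)=\pm\,\alpha'(a)\otimes\nu\,\alpha''(a), \]
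which is natural in $N$. By smoothness its target preserves quasi-isomorphisms, cones and direct sums. By nondegeneracy $\Psi_A$ is a quasi-isomorphism. Hence so is $\Psi_{N'}$, and $H(\Psi_N)$ is injective on $H(N)\cdot1$.

The $H(A)$-module $H(A^!)\cong H(A)$ is unital, so $\Psi_A(1)=[\alpha]$. By naturality $\Psi_N(f(1))=[(\mathrm{id}\otimes f)\circ\alpha]=0$. Therefore $f(1)=0$ in $H(N)$, and $H(f)=0$.
\end{proof}

\section{Strict algebras}\label{sec:strict}
\noindent In this section $A$ is a nondegenerate dg $\scrY$-algebra. We first produce finite-dimensional modules over it, and then show that the simple ones have few self-extensions.

\subsection{Generic fibers}
Fix a cycle $y\in A$ of even degree, and let $\lambda$ be a variable of the same degree. Let $K$ be the graded field obtained from $\kk[\lambda]$ by inverting all nonzero homogeneous elements. Letting $\lambda$ act on $A$ by left multiplication by $y$, we form
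\[ N=K\otimes_{\kk[\lambda]}A. \]
This is a right dg module over $K\otimes A$, with homology $K\otimes_{\kk[\lambda]}H(A)$. The rank in Theorem~\ref{thm:rank} is $\dim_KH(N)$, so that theorem follows from the next statement.

\begin{proposition}\label{prop:generic}
There is a dg submodule $V\subset N$, finite-dimensional over $K$, such that $H(V)\to H(N)$ is surjective.
\end{proposition}
\begin{proof}
For a right dg $K\otimes A$-module $W$, define
\[ T\colon A\otimes W\to A\otimes W,\qquad T(u\otimes w)=uy\otimes w-u\otimes\lambda w. \]
This commutes with the differential and with the outer action of $A$. Its cokernel is $M\otimes_KW$, where $M=A\otimes_{\kk[\lambda]}K$ is formed using right multiplication by $y$.

The map $T$ is injective. Indeed, $W$ is free over $K$ and localization is exact, so it suffices to check this on $A\otimes\kk[\lambda]$. There one looks at the highest power of $\lambda$.

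Let $t\in A\otimes N$ be the image of $\pm\sigma\alpha(y)$. It is a cycle, and with the appropriate sign the balanced relation \eqref{eq:balanced} for $b=y$ reads
\begin{equation}\label{eq:key}
T\circ\alpha=\partial t\qquad\text{in }\Hom(A,A\otimes N).
\end{equation}
So the image $\bar t\in M\otimes_KN$ of $t$ is a cycle that commutes with the outer action of $A$.

Let $V\subset N$ be the smallest graded $K$-subspace with $\bar t\in M\otimes_KV$. It is finite-dimensional. For $a\in A$, both
\[ \bar t\,a=\pm\, a\,\bar t\qquad\text{and}\qquad(\mathrm{id}\otimes d)\bar t=-(d\otimes\mathrm{id})\bar t \]
lie in $M\otimes_KV$. Hence $V$ is a dg submodule.

Now pass to $W=N/V$. There $t$ maps to zero in the cokernel of $T$, so $t=T(u)$ for some $u\in A\otimes W$. Since $T$ is injective, $du=0$, and \eqref{eq:key} gives $\alpha=\partial u$ in $\Hom(A,A\otimes W)$. By Lemma~\ref{lem:detect}, the map $H(A)\to H(W)$ is zero. The image of $H(A)$ spans $H(N)$ over $K$, so $H(N)\to H(W)$ is zero as well.
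\end{proof}

\subsection{Simple modules}
In this subsection $K$ is any graded field, and dimensions and duals are taken over $K$.

\begin{proposition}\label{prop:simple}
Suppose that $K\otimes A$ has a finite-dimensional dg module $V$ with $H(V)\cdot1\ne0$. Then it has a dg module $S'$, equal to its unital part, with the following properties. The homology $M=H(S')$ is nonzero and finite-dimensional. Moreover, the image of $\calE=\Ext^*(S',S')$ in $\End_K(M)$ contains a unital graded division $K$-subalgebra $E$ with
\[ \dim\calE\le2\dim E. \]
\end{proposition}
\begin{proof}
Choose a dg module $S$ of smallest dimension with $H(S)\cdot1\ne0$. By the long exact sequence, its only dg submodules are $0$ and $S$.

We claim that $S$ is simple as a graded module. Let $S_0\subset S$ be a simple graded submodule. Then $S_0+dS_0$ is a dg submodule, so it equals $S$. The map $S_0\to S/S_0$ induced by $d$ is $A$-linear and surjective. If $S_0\ne S$ it is bijective, and then $S=S_0\oplus dS_0$ is acyclic. This is a contradiction, so the claim holds.

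By Schur's lemma, the endomorphisms of the graded module $S$ form a graded division algebra $E$. A nonzero homogeneous boundary in $E$ would be a null-homotopic automorphism of $S$, so $E$ has zero differential. Let $S'$ be the unital part of $S$. Then $E$ maps to $\calE$, and acts faithfully on $M$ because it is a division algebra.

It remains to bound $\calE$. Consider the bar complex, with differential $d+b$, and its dual:
\[ C_*=\bigoplus_{q\ge0}S\otimes_K(K\otimes A^{\otimes q})\otimes_KS^\vee,\qquad C^*=C^*(A,S^\vee\otimes_KS). \]
We have $E=\ker(\partial\colon C^0\to C^1)$, and dually $C_0/bC_1=E^\vee$. Tensoring the bimodule morphism $m_{(2)}$ with $S$ and $S^\vee$, over $K\otimes A_+$, gives a chain map
\[ \Phi\colon C_*\longrightarrow S\Ltens(K\otimes A^!)\Ltens S^\vee\longrightarrow C^*. \]
On homology, the first arrow is surjective by nondegeneracy. The second is an isomorphism onto the summand $\calE$, by smoothness. Thus $H(\Phi)$ has rank $\dim\calE$.

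The component $C_q\to C^p$ of $\Phi$ is given by $m^{p,q}$, so only $C_0\to C^1$ and $C_1\to C^0$ are nonzero. Let $x=x_0+x_1+\cdots$ be a cycle whose class lies in the kernel of $H(C_*)\to E^\vee$. Then $x_0\in bC_1$, and after subtracting a boundary we may assume $x_0=0$. Now $\Phi(x)$ is a cycle lying in $C^0$, so it belongs to $E$. Therefore $H(\Phi)$ sends a subspace of codimension at most $\dim E$ into a subspace of dimension at most $\dim E$.
\end{proof}

\section{Homogeneous models}\label{sec:homog}
\noindent We now prove Theorem~\ref{thm:homog}. The existence of a homogeneous model clearly implies that $C_*(\Omega X)$ is formal, so we assume this throughout the section. The algebra $H=H_*(\Omega X)$ is then smooth and carries a nondegenerate structure.

We call the grading of $H$ the \emph{weight}. Each weight component of the complexes below is a natural direct summand, so weight-preserving quasi-isomorphisms restrict to these components. Let $r$ be the projective dimension of the $H$-module $\kk$, and put $s=n-r$.

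\begin{lemma}\label{lem:concentrated}
The space $\Ext^p_{H^e}(H,H\otimes H)$ vanishes for $p\ne r$. For $p=r$ it is isomorphic to the bimodule $H$, with generator in weight $-s$. The homology of $\g^l(H)$ has no classes with fewer than $(l-1)r$ inputs.
\end{lemma}
\begin{proof}
Smoothness implies that $\kk$ is a perfect $H$-module, and that $\RHom_H(\kk,H)$ is the derived tensor product of $H^!$ with $\kk$. By nondegeneracy its homology is one-dimensional. So $\Ext^p_H(\kk,H)$ is nonzero for a single $p$, which must be $r$.

Since $H$ is a cocommutative Hopf algebra, $\Ext^*_{H^e}(H,H\otimes H)$ equals $\Ext^*_H(\kk,H\otimes H)$ for the adjoint action, and that action is free. This gives the vanishing for $p\neq r$. The description for $p=r$ is the isomorphism \eqref{eq:anchor}.

Finally, by smoothness $\g^l(H)$ is, up to shift and quasi-isomorphism, a direct summand of
\[ \RHom_{H^e}\bigl(H,\ H^!\Ltens_H\cdots\Ltens_HH^!\bigr), \]
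with $l-1$ factors $H^!$. Each factor is an invertible bimodule placed in $\Ext$-degree $r$.
\end{proof}

\noindent In a nondegenerate $r'$-homogeneous structure, $m_{(2)}$ gives a nonzero class in $\Ext^{r'}_{H^e}(H,H\otimes H)$. Hence $r'=r$, which proves the necessity in Theorem~\ref{thm:homog}(i).

Say that a cochain with $l$ outputs which raises weight by $e$ has \emph{excess} $j=e+s(l-1)$. The bracket adds excesses. By \eqref{eq:degree}, a cochain on $H$ of degree $p$ with $i$ inputs has
\[ j=p+i-1-(r-2)(l-1). \]
So the $r$-homogeneous structures are the structures of excess zero. Lemma~\ref{lem:concentrated} now reads
\begin{equation}\label{eq:vanishing}
H_p(\g^l(H))\ \text{ vanishes in excess }\ j<p+2l-3.
\end{equation}

\subsection{The small model}
Choose a semi-free unital resolution $B\to H$ in the category of weight-graded algebras. Each free generator $a$ of $B$ has a weight $\wt(a)\geq0$ and a resolution degree $\ge0$, whose sum is its degree $|a|$. The differential preserves weight. Only finitely many weights occur in each degree of $B$.

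Let $\calP^l\subset\g^l(B)$ consist of the cochains that have at most one input in each block and are derivations in each input. By \cite[Section~2]{Yeu}, the product $\calP=\prod_{l\ge1}\calP^l$ is a dg Lie subalgebra, and each inclusion $\calP^l\subset\g^l(B)$ is a quasi-isomorphism. In each degree, $\calP^l$ is the product of its components of fixed excess. Its homology is that of $\g^l(H)$, so it satisfies \eqref{eq:vanishing}.

We will use coordinates on $\calP$. Introduce a letter $c$ of degree $-1$ and weight $0$. For each $x\in\{a,c\}$ introduce a starred letter $x^*$ with
\[ |x|+|x^*|=n-3,\qquad \wt(x)+\wt(x^*)=s. \]
Then $\calP^l$ is the space of formal sums of cyclic words in the letters $a,a^*,c^*$ with $l$ starred letters, where each sequence of starred letters occurs in finitely many terms. The letter $a^*$ records a block with input $a$, the letter $c^*$ records an empty block, and the subwords between them record the outputs. A cyclic word of excess $j$ has weight $j+s$. Let $\Pi=\prod_{l\ge0}\Pi^l$ be the corresponding algebra of non-cyclic words. Thus $\Pi^0=B$, and $\Pi^1$ is a model for a shift of $B^!$.

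The bracket of $\calP$ is the necklace bracket pairing $x$ with $x^*$. Its differential is the bracket with the Hamiltonian $h_B$ of the square-zero derivation
\[ a\mapsto da+[c,a],\qquad c\mapsto c^2. \]
Let $\pi\in\calP^{\ge2}$ be a Maurer--Cartan element. The Hamiltonian derivation of $h_B+\pi$ squares to zero. It has the form
\[ x\mapsto[c,x]+Dx\quad(x=a,a^*,c^*),\qquad c\mapsto c^2-w, \]
where $Dx$ and $w$ belong to $\Pi$. Extend $D$ to a derivation of $\Pi$. The terms of the square that are free of $c$ give
\begin{equation}\label{eq:curved}
D^2=[w,-],\qquad Dw=0.
\end{equation}
On cyclic words, $D$ is the twisted differential $d+[\pi,-]$. The components of $Da-da$ and $w$ in $\Pi^1$ are, up to sign, the cyclic derivatives of $\pi_{(2)}$ with respect to $a^*$ and $c^*$.

\begin{lemma}\label{lem:moser}
Let $\pi$ be nondegenerate and of excess zero. Then every $D$-cycle in $\calP^{\ge2}$ of excess $j>0$ is a $D$-boundary in $\calP^{\geq 1}$.
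\end{lemma}
\begin{proof}
Let $\Lambda$ be the algebra obtained from $B$ by freely adjoining letters $\delta a$, of degree $|a|-1$ and weight $\wt(a)$, and a letter $\theta$ of degree $-2$ and weight $0$. Let $\Lambda^l$ be the span of the words with $l$ new letters. Extend $\delta$ to a derivation $B\to\Lambda^1$, and define a derivation $\nabla$ of $\Lambda$ by
\[ \nabla a=da+\delta a,\qquad\nabla(\delta a)=[\theta,a]-\delta(da),\qquad\nabla\theta=0. \]
Then $\nabla^2=[\theta,-]$, so $\nabla$ is a differential on the space $\Lambda_{\mathrm{cyc}}$ of cyclic words. By \eqref{eq:curved}, the algebra map
\[ \kappa\colon\Lambda\to\Pi,\qquad a\mapsto a,\quad\delta a\mapsto Da-da,\quad\theta\mapsto w \]
satisfies $\kappa\nabla=D\kappa$. It preserves weight and the filtrations by $l$.

On associated graded objects, $\Lambda^1$ is a shift of the Cuntz--Quillen resolution of the bimodule $B$. The map $\Lambda^1\to\Pi^1$ represents $\pi_{(2)}\colon B\to B^!$, so it is a quasi-isomorphism. The map $\Lambda^l_{\mathrm{cyc}}\to\calP^l$ is obtained from the $l$-fold cyclic tensor power of this one by taking coinvariants under rotation. By smoothness it is a quasi-isomorphism too. Hence, for $l_0=1,2$ and in each weight, $\kappa$ induces a quasi-isomorphism
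\[ \Bigl(\prod_{l\ge l_0}\Lambda^l_{\mathrm{cyc}},\nabla\Bigr)\longrightarrow(\calP^{\ge l_0},D). \]

The word $c^*$ represents the unit of Hochschild cohomology in $\calP^1$, and has weight $s$. Since $\Lambda$ has only non-negative weights, it follows that $s\ge0$. So the cycles in the statement have weight $j+s>0$.

Let $\iota$ be the derivation of $\Lambda$ with $\iota a=0$, $\iota(\delta a)=\wt(a)\,a$ and $\iota\theta=0$. Checking on generators shows that $\nabla\iota+\iota\nabla$ is multiplication by the weight. So a cycle $\omega$ of weight $j+s$ with $l\ge2$ is the boundary of $\iota\omega/(j+s)$, which has $l\ge1$. Applying $\kappa$ finishes the proof.
\end{proof}

\subsection{Removing the excess}
\begin{proof}[Proof of Theorem~\ref{thm:homog}]
We first move $m$ to $B$. Transfer it to $H$, and extend it by zero over an acyclic complement of $H$ in the complex $B$. By formality and the uniqueness of minimal models, the resulting $A_\infty$-algebra is $A_\infty$-isomorphic to the dg algebra $B$. Transport along this isomorphism gives a Maurer--Cartan element of $\g^{\ge2}(B)$. Since $\calP^{\ge2}\subset\g^{\ge2}(B)$ is a filtered quasi-isomorphism, that element is gauge equivalent to some $\pi\in\calP^{\ge2}$.

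Next we remove the terms of negative excess. Suppose there are none in $\pi_{(2)},\dots,\pi_{(l-1)}$. By the Maurer--Cartan equation, the part of $\pi_{(l)}$ of negative excess is a cycle. By \eqref{eq:vanishing} it is a boundary, so a gauge transformation from $\calP^l$ removes it. The process converges in the filtration by $l$.

We may therefore write $\pi=\pi^0+\pi^1+\cdots$ according to excess. The term $\pi^0$ is a Maurer--Cartan element. It is nondegenerate, because by Lemma~\ref{lem:concentrated} only the part of excess zero contributes to \eqref{eq:anchor}.

Now we remove the terms of positive excess. Let $\mathfrak n$ be the Lie algebra of degree zero elements $\eta\in\calP^{\geq1}$ of positive excess with $d\eta_{(1)}=0$. It is pronilpotent for the filtration by excess, and its group acts on the Maurer--Cartan elements of $\calP^{\ge2}$ of non-negative excess.

Suppose that $\pi=\pi^0+\pi^j+\cdots$ with $j>0$. Then $\pi^j$ is a cycle for $D=d+[\pi^0,-]$. By Lemma~\ref{lem:moser}, $\pi^j=D\eta$ with $\eta$ of excess $j$. The component of this equation with one output says that $\eta\in\mathfrak n$. Acting by $\exp(\eta)$ removes $\pi^j$. Iterating, we find an element of $\exp(\mathfrak n)$ taking $\pi$ to $\pi^0$.

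This element preserves the quasi-isomorphism type. Indeed, since $B$ is non-negatively graded, $\eta_{(1)}$ is a derivation of $B$ of degree zero for each $\eta\in\mathfrak n$. It commutes with $d$ and raises weight, so it is locally nilpotent. Thus every element of $\exp(\mathfrak n)$ is the product of an automorphism of the dg algebra $B$ and a gauge transformation from $\calP^{\ge2}$.

Finally, transfer $\pi^0$ to $H$ along a weight-preserving contraction. Excess is additive over the vertices of a tree, so the result has excess zero. This proves (i).

For (ii), Lemma~\ref{lem:concentrated} shows that the excess zero part of $H_{-1}(\g^2(H))$ embeds in
\[ \Hom_{H^e}\bigl(H,\Ext^r_{H^e}(H,H\otimes H)\bigr). \]
So if two homogeneous structures induce the same isomorphism, their terms $m_{(2)}$ agree after a gauge transformation of excess zero. If they agree up to $l-1$ outputs, with $l\ge3$, then their terms $m_{(l)}$ differ by a cycle of degree $-1$ and excess zero. This cycle is a boundary by \eqref{eq:vanishing}. By induction the two structures are gauge equivalent.
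\end{proof}

\section{Strict models of loop spaces}\label{sec:loops}
\noindent We now apply Section~\ref{sec:strict} to a Poincar\'e complex $X$ of dimension $n\ge2$. Let $G=\pi_1(X)$, let $\widetilde X$ be the universal cover, and put $L=\pi_*(\Omega\widetilde X)\otimes\kk$. By the Milnor--Moore theorem,
\[ H=H_*(\Omega X)=U(L)\rtimes G. \]

\subsection{Consequences of finite rank}
\begin{proposition}\label{prop:monogenic}
Suppose that $H$ has finite rank over $\kk[y]$ for every homogeneous $y\in H$ of even degree. Then either $\widetilde X$ has the rational homology of $S^n$, or $X$ is simply connected and formal with $H^*(X)=\kk[z]/z^{h+1}$, where $z$ has even degree and $h\ge2$. In both cases some $y$ of even degree gives nonzero rank.
\end{proposition}
\begin{proof}
We first show that $G$ is finite. Suppose it is not. Let $y\in\kk[G]$ be the sum of the elements of a finite symmetric generating set containing $1$. The support of $y^j$ is the ball of radius $j$, so $y$ is transcendental over $\kk$. Hence $\kk(y)\otimes_{\kk[y]}\kk[G]$ is a finite-dimensional right representation of $G$ over $\kk(y)$, and no nonzero polynomial in $y$ over $\kk$ annihilates the vector $1$. The image of $G$ in this representation is therefore infinite. By Schur's theorem, a finitely generated linear torsion group is finite. So $G$ has an element $g$ of infinite order.

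The rank of $H$ over $\kk[g]$ is $[G:\langle g\rangle]\cdot\dim U(L)$, so both factors are finite. Now $\widetilde X$ and $\Omega\widetilde X$ both have bounded homology. The top corner of the Serre spectral sequence of the path fibration survives, so $\widetilde X$ is rationally acyclic. Then the finite cover $\widetilde X/\langle g\rangle$ has the rational homology of a circle. This contradicts Poincar\'e duality, since $n\ge2$.

Thus $\widetilde X$ is a finite complex with $H_n(\widetilde X)\ne0$. If $L$ had no elements of even degree, the minimal Sullivan model of $\widetilde X$ would be a nontrivial polynomial algebra with zero differential. So there is a nonzero $y\in L$ of even degree. By the Poincar\'e--Birkhoff--Witt theorem, $H$ is free over $\kk[y]$ of rank $|G|\cdot\dim\mathrm{Sym}(L/\kk y)$. Hence $L$ is finite-dimensional and its even part is $\kk y$.

The minimal model of $\widetilde X$ therefore has one odd generator $v$. By \cite[Section~32]{FHT}, it has at most one even generator $z$. If $z$ is present, then $dv=z^{h+1}$ for some $h\ge1$, after rescaling. So $\widetilde X$ is formal, and is either a rational homology sphere or has cohomology $\kk[z]/z^{h+1}$ with $h\ge2$.

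In the last case, a deck transformation sends $z$ to $\pm z$ and fixes $z^h$, since $X$ is oriented. Its Lefschetz number is then $h+1$ or $1$. So it has a fixed point, and $G$ is trivial.
\end{proof}

\subsection{Truncated polynomial algebras}
The second case of Proposition~\ref{prop:monogenic} is ruled out by Proposition~\ref{prop:simple}, through the following computation.

\begin{lemma}\label{lem:projective}
Let $X$ be simply connected and formal, with $H^*(X)=R=\kk[z]/z^{h+1}$, where $z$ has even degree and $h\ge2$. Let $K$ be a graded field, and $S'$ a unital dg module over $K\otimes C_*(\Omega X)$ with nonzero finite-dimensional homology $M$. If the image of $\calE=\Ext^*(S',S')$ in $\End_K(M)$ contains a unital graded division $K$-subalgebra $E$, then $\dim\calE>2\dim E$.
\end{lemma}
\begin{proof}
By formality, $C_*(\Omega X)$ is quasi-isomorphic to the cobar construction of the coalgebra $R^\vee$. After homotopy transfer, $S'$ is therefore given by an odd element
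\[ \xi=x_1z+\dots+x_hz^h\in\End_K(M)\otimes R,\qquad\xi^2=0, \]
and $\calE$ is the homology of $(\End_K(M)\otimes R,[\xi,-])$. The action $\rho\colon\calE\to\End_K(M)$ is reduction modulo $z$.

The coefficient of $z^h$ in the supertrace of a product is a perfect pairing on this complex, and so on $\calE$. The transpose of $\rho$ is the map $\rho^\vee(\phi)=[z^h\phi]$. Since $\rho\rho^\vee=0$, we get
\[ \dim\calE\ge\rk\rho+\rk\rho^\vee=2\rk\rho\ge2\dim E. \]
Suppose that equality holds throughout. Then $\im\rho=E$ and $\ker\rho=\im\rho^\vee$.

If $x_1=0$, then all boundaries and all cycles $z^h\phi$ are divisible by $z^2$. The class of $z\cdot\mathrm{id}$ then lies in $\ker\rho$ but not in $\im\rho^\vee$, a contradiction.

If $x_1\ne0$, put $\xi'=x_1+x_2z+\dots+x_hz^{h-1}$, and let $\epsilon$ be the parity operator of $M$. Since $\xi=z\xi'$ commutes with $\xi'$, it anticommutes with the odd element $\epsilon\xi'$. So $\epsilon\xi'$ is a cycle, and $\epsilon x_1\in\im\rho=E$. Because $h\ge2$, the coefficient of $z^2$ in $\xi^2=0$ gives $x_1^2=0$. Thus $\epsilon x_1$ is a nonzero homogeneous nilpotent element of $E$, again a contradiction.
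\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Clearly (i) implies (ii).

Assume (ii), and let $A$ be a dg $\scrY$-algebra quasi-isomorphic to $m$. It is nondegenerate and $H(A)\cong H$, so Theorem~\ref{thm:rank} allows us to apply Proposition~\ref{prop:monogenic}. Suppose that we are in its second case, and choose $y$ of nonzero rank. Proposition~\ref{prop:generic} gives a finite-dimensional module $V$ over $K\otimes A$ with $H(V)\cdot1\ne0$. Proposition~\ref{prop:simple} then gives a module $S'$ with $\dim\calE\le2\dim E$. Through the quasi-isomorphism $A\simeq C_*(\Omega X)$, this contradicts Lemma~\ref{lem:projective}. Hence (iii) holds.

Assume (iii). Then $G$ is finite, since otherwise $H_n(\widetilde X)\cong H^0(X;\kk[G])$ would vanish. As $X$ is oriented, $G$ acts trivially on $H_n(\widetilde X)$. Therefore $H=\kk[G]\otimes\kk[x]$ with $|x|=n-1$. This algebra has Hochschild dimension one, so the obstructions to the formality of $C_*(\Omega X)$ vanish, and $r=1$. By Theorem~\ref{thm:homog}, $m$ is quasi-isomorphic to a $1$-homogeneous structure on $H$. That is a $\scrY$-algebra with zero differential, so $m$ is formal.
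\end{proof}

\end{document}
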